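\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide}
\usepackage[breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Br}{Br}

\title{Ramsey numbers of tight trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-uniform tight tree} is a $k$-graph obtained from one edge by repeatedly adding an edge made of a new vertex and $k-1$ vertices of an earlier edge. We show that a tight tree of bounded degree whose vertex classes have sizes $t_1\ge\dots\ge t_k$ has Ramsey number $(1+o(1))\max_i\,(t_1+\dots+t_{i-1}+2t_i)$. This extends Burr's formula for trees to all uniformities. The same formula holds for every tightly connected $k$-partite $k$-graph of bounded degree and bounded treewidth, and we also prove an approximate version of Lehel's conjecture for these $k$-graphs.
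\end{abstract}

\section{Introduction}

Two lines of research go back to a short paper of Gerencs\'er and Gy\'arf\'as~\cite{GG}, which determines the Ramsey number\footnote{The \emph{Ramsey number} $r(G)$ of a $k$-uniform hypergraph $G$ is the least $N$ such that every red-blue edge-colouring of the complete $k$-uniform hypergraph $K_N^{(k)}$ contains a monochromatic copy of $G$.} of a path and notes that every $2$-edge-coloured complete graph splits into a red path and a blue path. The first line leads from paths to trees. Burr~\cite{Burr} showed that a tree with bipartition classes of sizes $t_1\ge t_2$ has Ramsey number at least $\max\{2t_1,t_1+2t_2\}-1$, and conjectured equality. This fails for some double stars, even asymptotically~\cite{NSZ}. For trees of small maximum degree it was proved asymptotically by Haxell, {\L}uczak and Tingley~\cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. See~\cite{MSST} for related results on bipartite graphs of small bandwidth. The second line leads to Lehel's conjecture, proved by Bessy and Thomass\'e~\cite{BT}, that every $2$-edge-coloured complete graph splits into a red cycle and a blue cycle.

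For $k$-uniform hypergraphs (\emph{$k$-graphs}), both questions have been studied for the \emph{tight cycle} $C_n^{(k)}$, whose edges are the sets of $k$ consecutive elements of $\mathbb{Z}_n$. The estimate $r(C_{kn}^{(k)})=(k+1+o(1))n$ was proved for $k=3$ by Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} and for $k=4$ by Lo and Pfenninger~\cite{LP4}. A red and a blue tight cycle were shown to almost partition every $2$-edge-coloured complete $k$-graph for $k=3$ by Bustamante, H\`an and Stein~\cite{BHS} and for $k=4$ by Lo and Pfenninger~\cite{LPL}. For general $k$, Lo and Pfenninger~\cite{LP} obtained an almost partition into $k$ monochromatic tight cycles. Using a structural lemma from that paper, Pfenninger~\cite{Pf} then proved both statements for every $k$. His result also gives the asymptotic Ramsey number of the tight path.

Our aim is to pass from tight paths to tight trees, and further. A $k$-graph is \emph{$k$-partite} if its vertices are divided into $k$ \emph{classes} so that each edge has one vertex in each class. It is \emph{tightly connected} if any two of its edges are joined by a sequence of its edges in which consecutive terms share at least $k-1$ vertices. Let $\cG(k,\Delta)$ be the family of $k$-partite $k$-graphs, each given with its classes, that have maximum vertex degree at most $\Delta$ and treewidth\footnote{The treewidth of a $k$-graph is that of the graph in which two vertices are adjacent if they lie in a common edge.} at most $\Delta$. For $t_1\ge\dots\ge t_k\ge0$, let
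\[
 \rho(t_1,\dots,t_k)=\max_{1\le i\le k}\,(t_1+\dots+t_{i-1}+2t_i).
\]

\begin{theorem}\label{thm:ramsey}
For all $\eps>0$ and $k,\Delta\ge2$, there exists $n_0$ such that every $G\in\cG(k,\Delta)$ with at least $n_0$ vertices and class sizes $t_1\ge\dots\ge t_k$ satisfies
\[
 r(G)\le(1+\eps)\,\rho(t_1,\dots,t_k).
\]
If $G$ is tightly connected and has no isolated vertices, then $r(G)\ge\rho(t_1,\dots,t_k)-1$.
\end{theorem}

A tight tree is tightly connected, has a unique $k$-partition and has treewidth $k-1$. So we obtain the following.

\begin{corollary}
For fixed $k$ and $\Delta$, every $k$-uniform tight tree $T$ with maximum degree at most $\Delta$ and class sizes $t_1\ge\dots\ge t_k$ has $r(T)=(1+o(1))\rho(t_1,\dots,t_k)$ as $|V(T)|\to\infty$.
\end{corollary}

For $k=2$ this is the bounded-degree case of~\cite{HLT}. To our knowledge it is new for every $k\ge3$. For $k=3$ the formula reads $\max\{2t_1,\,t_1+2t_2,\,t_1+t_2+2t_3\}$. Taking $G=C_{kn}^{(k)}$ in Theorem~\ref{thm:ramsey} gives Pfenninger's Ramsey theorem. Taking $G$ to be a loose cycle with an even number $n$ of edges gives the upper bound $(k-1/2+o(1))n$, which is the correct value~\cite{GSS}.

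Our second result is an approximate Lehel theorem for the same family. A \emph{profile} is a vector $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\alpha_1\ge\dots\ge\alpha_k>0$ and $\sum_i\alpha_i=1$.

\begin{theorem}\label{thm:lehel}
For all $\eps>0$, $k,\Delta\ge2$ and every profile $\alpha$, there exists $N_0$ such that the following holds for every $2$-edge-coloured $K_N^{(k)}$ with $N\ge N_0$. There are $n_1,n_2\ge0$ with $n_1+n_2\ge(1-\eps)N$ such that, whenever $G_1,G_2\in\cG(k,\Delta)$ and the $i$th class of $G_j$ has at most $\alpha_in_j$ vertices for all $i$ and $j$, the colouring contains a red copy of $G_1$ and a vertex-disjoint blue copy of $G_2$.
\end{theorem}

The case of tight cycles and $\alpha=(1/k,\dots,1/k)$ is the partition theorem of~\cite{Pf}, which contains that of~\cite{LP}.

Our proof is a version of {\L}uczak's connected matching method~\cite{Luczak}. For tight cycles, the method asks for a large fractional matching in one monochromatic tight component. When the classes have different sizes, it also matters which vertex of an edge receives which class, and a tight component need not allow this choice to be changed. We therefore work with components of \emph{ordered} edges. The main new ingredient is a dichotomy (Lemma~\ref{lem:wall}). A monochromatic tight component that borders at least two others either allows every reordering of its edges, or consists of exactly the edges that meet some fixed set in a fixed number of vertices. By the structural lemma of~\cite{LP}, the components form a tree. Linear programming duality makes each unsuitable component of the first kind point in some direction along this tree, and following these directions leads to a contradiction.

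Section~\ref{sec:prelim} contains definitions and simple facts about components. In Section~\ref{sec:main} we prove the dichotomy and deduce our main lemma, Lemma~\ref{lem:main}. Section~\ref{sec:embed} develops the embedding tools, and Section~\ref{sec:end} completes the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

We write $[n]=\{1,\dots,n\}$, identify a $k$-graph with its set of edges, and abbreviate $(e\setminus\{x\})\cup\{v\}$ to $e-x+v$. A statement holds for $a\ll b$ if it holds whenever $a>0$ is small enough in terms of $b$. Longer hierarchies are read from right to left. For a profile $\alpha$ and $I\subseteq[k]$, let $\alpha(I)=\sum_{i\in I}\alpha_i$. Note that $1\le\rho(\alpha)\le2$. The function $\rho$ enters our upper bound only through the next observation.

\begin{proposition}\label{prop:bins}
Let $\alpha$ be a profile and $\lambda\in[0,1]$. Then there exists $I\subseteq[k]$ with $\alpha(I)\le\lambda\rho(\alpha)$ and $1-\alpha(I)\le(1-\lambda)\rho(\alpha)$.
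\end{proposition}
\begin{proof}
Place $\alpha_1,\dots,\alpha_k$ in turn into two bins of capacities $\lambda\rho(\alpha)$ and $(1-\lambda)\rho(\alpha)$. When we come to $\alpha_i$, the total free space is at least $2\alpha_i$, so one of the bins has room.
\end{proof}

\subsection{The tree of tight components}

In the rest of this section and in Section~\ref{sec:main}, $H$ is a $2$-edge-coloured complete $k$-graph on a set $U$ of $m$ vertices, where $1/m\ll1/k\le1/2$. A \emph{tight pseudo-walk} is a sequence of edges in which consecutive terms share at least $k-1$ vertices. It is \emph{closed} if the last and first terms do too. A \emph{component} of $H$ is a maximal tightly connected monochromatic subgraph. Two distinct components are \emph{neighbours} if an edge of one shares $k-1$ vertices with an edge of the other. Neighbours have opposite colours. We need the following special case of a lemma of Lo and Pfenninger.

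\begin{lemma}[{\cite[Lemma 3.6]{LP}}]\label{lem:LP}
Let $e_1\dots e_\ell$ be a closed tight pseudo-walk in $H$, and suppose that $e_1$ and $e_i$ lie in different red components, where $1<i<\ell$. Then some blue component meets both $\{e_2,\dots,e_{i-1}\}$ and $\{e_{i+1},\dots,e_\ell\}$.
\end{lemma}

\begin{proposition}
The neighbour relation makes the set of components of $H$ into a tree.
\end{proposition}
\begin{proof}
The neighbour graph is connected and bipartite. Suppose that $K_1K_2\dots K_{2r}$ is a cycle in it, with $K_1$ red. Take a closed tight pseudo-walk that passes through these components once each, in this order. Choosing $e_1\in K_1$ and $e_i\in K_3$ contradicts Lemma~\ref{lem:LP}.
\end{proof}

If $K$ and $K'$ are neighbours, then deleting $KK'$ splits this tree into two parts. Let $\Br(K,K')$ be the union of the components in the part containing $K'$. We call it a \emph{branch at $K$}. The sets $\Br(K,K')$ and $\Br(K',K)$ partition $H$, and every tightly connected subgraph that avoids $K$ lies in a single branch at $K$.

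\subsection{Oriented components and layers}

An \emph{ordered edge} is a $k$-tuple $\x=(x_1,\dots,x_k)$ of distinct vertices. Join two ordered edges if they have the same colour and differ in exactly one position. The connected components of the resulting graph are the \emph{oriented components} of $H$. Each oriented component contains an ordering of every edge of some component $K$, and no other ordered edges. We call $K$ \emph{symmetric} if all orderings of all its edges lie in one oriented component.

For an edge $e$, consider the permutations of the vertices of $e$ that send an ordering of $e$ to an ordering in the same oriented component. Since permuting positions is an automorphism of the graph above, this condition does not depend on the ordering, and these permutations form a group.\footnote{It is a version of Joswig's group of projectivities~\cite{Joswig}.} For $x,y\in e$, write $x\approx_e y$ if $x=y$ or the group contains the transposition of $x$ and $y$. This is an equivalence relation, and it has a single class if and only if the component of $e$ is symmetric.

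\begin{proposition}\label{prop:triangle}
Let $x,y\in e$ be distinct and let $v\notin e$. If $e$, $e-x+v$ and $e-y+v$ have the same colour, then $x\approx_e y$. In particular, a component that contains a copy of $K_{k+1}^{(k)}$ is symmetric.
\end{proposition}
\begin{proof}
Keep $k-2$ positions fixed and let the other two take the values $(x,y)$, $(v,y)$, $(v,x)$ and $(y,x)$ in turn.
\end{proof}

Given $X\subseteq U$, the \emph{$i$th layer} is $L_i=\{e\in H\colon |e\cap X|=i\}$. Any two edges of a layer are joined by a sequence of exchanges within $X$ and within $U\setminus X$, so each layer is tightly connected. The \emph{type} of an ordered edge $\x$ is $\{i\in[k]\colon x_i\in X\}$.

\begin{proposition}\label{prop:layers}
Let $i\in[k]$ and $X\subseteq U$ with $|X|>i$ and $|U\setminus X|>k-i$. Suppose that $L_i$ is monochromatic, and let $K$ be the component containing it.
\begin{enumerate}[label=\textup{(\roman*)}]
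\item For each $I\subseteq[k]$ of size $i$, the ordered edges of type $I$ lie in one oriented component.
\item If $K$ is not symmetric, then $i<k$ and every edge of $L_{i+1}$ has the colour opposite to that of $K$.
\item If $K=L_i$ and $i<k$, then $L_{i-1}$ and $L_{i+1}$ lie in components $K^-$ and $K^+$, which are the only neighbours of $K$. Every edge of $\Br(K^-,K)$ has at least $i$ vertices in $X$, and every edge of $\Br(K^+,K)$ has at most $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e\in L_i$. Both $X$ and $U\setminus X$ have a vertex outside $e$. So by Proposition~\ref{prop:triangle}, any two vertices of $e\cap X$ are equivalent under $\approx_e$, and so are any two vertices of $e\setminus X$. This gives (i), and shows that $K$ is symmetric if $i=k$.

Suppose that $f\in L_{i+1}$ has the colour of $K$. Choose distinct $x,v\in f\cap X$ and $y\notin X\cup f$, and let $e=f-v+y$. Then $e$ and $e-x+v$ lie in $L_i$, and $e-y+v=f$. Hence $x\approx_e y$ and $K$ is symmetric. This proves (ii).

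For (iii), the edges outside $L_i$ that share $k-1$ vertices with an edge of $L_i$ are exactly those of the non-empty layers $L_{i-1}$ and $L_{i+1}$. They all have the colour opposite to that of $K$. Any edge with fewer than $i$ vertices in $X$ is joined to $L_{i-1}$ by a tight pseudo-walk that avoids $K$, so it is not in $\Br(K^-,K)$. The same argument applies to $K^+$.
\end{proof}

\section{Oriented components that are expensive to cover}\label{sec:main}

Fix a profile $\alpha$. For $w\colon U\to[0,\infty)$, let $\overline w$ be the mean of $w$, and define the \emph{weight} of an ordered edge $\x$ to be $w(\x)=\sum_i\alpha_iw(x_i)$. We say that $w$ \emph{covers} a set of ordered edges if each of them has weight at least $1$. The goal of this section is the following lemma. It is the dual form of the fractional packing statement that we shall need.

\begin{lemma}\label{lem:main}
Let $1/m\ll\eta\ll1/k\le1/2$ and let $\alpha$ be any profile. Let $\cW$ be a set of functions $U\to[0,\infty)$, each taking at most $\eta^{-3}$ values.
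\begin{enumerate}[label=\textup{(\roman*)}]
\item If every oriented component of $H$ is covered by a member of $\cW$, then $\overline w>1/(\rho(\alpha)+\eta)$ for some $w\in\cW$.
\item If every oriented component, and every union of a red and a blue oriented component, is covered by a member of $\cW$, then $\overline w>1-\eta$ for some $w\in\cW$.
\end{enumerate}
\end{lemma}

The idea is as follows. If a symmetric component $K$ has a cover of small mean, then the edges missed by the cover lie in one branch at $K$, and we think of $K$ as pointing into that branch. Following the pointers, we reach two symmetric components that point at each other. Either they are neighbours, or they are separated by a run of layers. In the first case the problem reduces to one about points in the plane. In the second case the layers themselves cannot all be covered cheaply. We begin with the dichotomy that produces the layers.

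\begin{lemma}\label{lem:wall}
Let $K$ be a component of $H$ that is not symmetric and has at least two neighbours. Then $K=L_i$ for some $X\subseteq U$ and $i\in[k-1]$ with $|X|>i$ and $|U\setminus X|>k-i$.
\end{lemma}
\begin{proof}
Say that $K$ is blue. For $e\in K$ and $x\in e$, let $B_e(x)$ and $R_e(x)$ be the sets of $v\notin e$ for which $e-x+v$ is blue and red, respectively. If $R_e(x)\ne\varnothing$, let $C_e(x)$ be the red component that contains these red edges. The neighbours of $K$ are exactly the components $C_e(x)$. For $x,y\in e$, Proposition~\ref{prop:triangle} and the definition of a component give
\begin{align}
 x\not\approx_e y&\ \Longrightarrow\ B_e(x)\subseteq R_e(y),\label{eq:one}\\
 R_e(x)\cap R_e(y)\ne\varnothing&\ \Longrightarrow\ C_e(x)=C_e(y).\label{eq:two}
\end{align}
As $K$ is not symmetric, each relation $\approx_e$ has at least two classes.

Call $e\in K$ \emph{splitting} if two of the $C_e(x)$ are defined and distinct. Suppose that no edge is splitting. By~\eqref{eq:one}, each $e\in K$ then determines exactly one neighbour $C_e$ of $K$. Let $e$ and $e'=e-x+v$ be edges of $K$, and pick $y\not\approx_e x$. By~\eqref{eq:one}, the edge $e-y+v$ is red. It shares $k-1$ vertices with both $e$ and $e'$, so $C_e=C_{e'}$. Thus $K$ has only one neighbour, a contradiction.

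Let $e$ be splitting, and omit the subscript $e$. We claim that
\begin{equation}\label{eq:three}
 C(x)\ne C(y)\ \Longrightarrow\ x\not\approx y,\quad B(x)=R(y),\quad B(y)=R(x),
\end{equation}
whenever $C(x)$ and $C(y)$ are defined. By~\eqref{eq:two} we have $R(y)\subseteq B(x)$ and $R(x)\subseteq B(y)$. If $x\approx y$, pick $z\not\approx x$. By~\eqref{eq:one}, $R(z)$ contains both $R(x)$ and $R(y)$, so $C(x)=C(z)=C(y)$, which is false. Hence $x\not\approx y$, and~\eqref{eq:one} gives the two equalities.

Fix $x,y\in e$ with $C(x)\ne C(y)$. Then $B(x)$ and $B(y)$ are non-empty and partition $U\setminus e$. If $z\not\approx y$, then $R(z)\supseteq B(y)=R(x)$. So $C(z)=C(x)$, and~\eqref{eq:three} applied to $z$ and $y$ gives $B(z)=B(x)$. Likewise, if $z\not\approx x$, then $C(z)=C(y)$ and $B(z)=B(y)$. Every $z\in e$ falls under one of these cases. Let $X=B(x)\cup\{z\in e\colon B(z)=B(x)\}$ and $i=|e\cap X|$. Then $i\in[k-1]$, $|X|>i$ and $|U\setminus X|>k-i$. Moreover, for $z\in e$ and $v\notin e$,
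\begin{equation}\label{eq:star}
 e-z+v\text{ is blue}\iff z,v\in X\text{ or }z,v\notin X.
\end{equation}

Now let $e'=e-z+v$ be blue. We show that $e'$ is splitting and satisfies~\eqref{eq:star} with the same set $X$. By symmetry we may assume that $z,v\in X$. We have $C_{e'}(v)=C(z)=C(x)$. Also $e'-y+z=e-y+v$ is red, so $C_{e'}(y)=C(y)$. Thus $e'$ is splitting, and so it satisfies~\eqref{eq:star} with some set $X'$, which we may take to contain $v$. A vertex $u\notin e'$ lies in $X'$ if and only if $e'-v+u=e-z+u$ is blue, that is, if and only if $u\in X$. In particular $z\in X'$. A vertex $u\in e'\setminus\{v\}$ therefore lies in $X'$ if and only if $e'-u+z=e-u+v$ is blue, that is, if and only if $u\in X$. So $X'=X$.

Since $K$ is tightly connected, all its edges satisfy~\eqref{eq:star} with this set $X$. It follows that $K=L_i$.
\end{proof}

From now on assume that $1/m\ll\eta\ll1/k$. Call $w\colon U\to[0,\infty)$ \emph{cheap} if $\overline w\le1-\eta/2$. Let $\Lambda(w)$ be the set of edges that have at least one ordering of weight less than $1$. We say that $w$ covers a symmetric component $K$ if it covers the corresponding oriented component, that is, if $\Lambda(w)\cap K=\varnothing$.

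\begin{proposition}\label{prop:light}
If $w$ is cheap, then $\Lambda(w)$ is tightly connected, contains all $k$-subsets of some set of at least $\eta m/2$ vertices, and meets a symmetric component.
\end{proposition}
\begin{proof}
At least $\eta m/2$ vertices have $w(u)<1$, and all $k$-sets of such vertices lie in $\Lambda(w)$. By Ramsey's theorem they include a monochromatic $K_{k+1}^{(k)}$, whose component is symmetric. Now list $U$ in increasing order of $w$. Replacing a vertex of an ordered edge by an earlier vertex does not increase its weight. So every edge of $\Lambda(w)$ is joined within $\Lambda(w)$ to the edge formed by the first $k$ vertices.
\end{proof}

In particular, if a cheap function $w$ covers a symmetric component $K$, then $\Lambda(w)$ lies in a single branch at $K$.

\begin{lemma}\label{lem:pointers}
Suppose that each symmetric component $K$ is covered by a cheap function $w_K$. Then there are symmetric components $K$ and $K'$ satisfying one of the following.
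\begin{enumerate}[label=\textup{(\Alph*)}]
\item They are neighbours, $\Lambda(w_K)\subseteq\Br(K,K')$ and $\Lambda(w_{K'})\subseteq\Br(K',K)$.
\item There are $X\subseteq U$ with $|X|>k$ and integers $0\le a<a'\le k$ as follows. Every edge of $\Lambda(w_K)$ has more than $a$ vertices in $X$, and every edge of $\Lambda(w_{K'})$ has fewer than $a'$. The layers $L_a,\dots,L_{a'}$ are monochromatic and alternate in colour. For each $I\subseteq[k]$ with $a\le|I|\le a'$, the ordered edges of type $I$ lie in one oriented component.
\end{enumerate}
\end{lemma}
\begin{proof}
A symmetric component exists by Ramsey's theorem. Choose a symmetric component $K$ for which the branch $\Br(K,B)$ containing $\Lambda(w_K)$ is as small as possible. If $K'\subseteq\Br(K,B)$ is symmetric, then every branch at $K'$ that does not contain $K$ is a proper subset of $\Br(K,B)$. Hence
\begin{equation}\label{eq:back}
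 \Lambda(w_{K'})\text{ lies in the branch at $K'$ that contains $K$.}
\end{equation}
If $B$ is symmetric, then (A) holds with $K'=B$.

Suppose that $B$ is not symmetric. By Proposition~\ref{prop:light}, $\Br(K,B)$ contains a symmetric component, so $B$ has at least two neighbours. By Lemma~\ref{lem:wall}, we may write $B=L_{a+1}$ for some set $X$, where $|X|>a+1$ and $|U\setminus X|>k-a-1$. By Proposition~\ref{prop:layers}(iii), after replacing $X$ with its complement if necessary, we have $L_a\subseteq K$, and every edge of $\Lambda(w_K)$ has more than $a$ vertices in $X$. Thus fewer than $k$ of the $\eta m/2$ vertices from Proposition~\ref{prop:light} lie outside $X$, and so $|X|>k$.

The size conditions of Proposition~\ref{prop:layers} now hold for every $i$ with $a<i\le k$. Applying part (ii) to $i=a+1,a+2,\dots$ in turn, we find $a'$ with $a+2\le a'\le k$ such that $L_a,\dots,L_{a'}$ alternate in colour, $L_{a+1},\dots,L_{a'-1}$ are non-symmetric components, and $L_{a'}$ lies in a symmetric component $K'$. The sequence $K,L_{a+1},\dots,L_{a'-1},K'$ is a walk in the tree of components. It never turns back, as the layers are distinct and not symmetric and $B$ has two neighbours. So it is a path. By~\eqref{eq:back}, we have $\Lambda(w_{K'})\subseteq\Br(K',L_{a'-1})$. Proposition~\ref{prop:layers}(iii) then shows that every edge of $\Lambda(w_{K'})$ has fewer than $a'$ vertices in $X$. The last statement of (B) follows from the symmetry of $K$ when $|I|=a$, and from Proposition~\ref{prop:layers}(i) otherwise.
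\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Write $\rho=\rho(\alpha)$. We first record an estimate. Let $X\subseteq U$ with $|X|>k$, and put
\[
 m_1=|X|-k,\qquad m_2=\max\{|U\setminus X|-k,0\},\qquad\theta=\frac{m_1}{m_1+m_2}.
\]
Given $w$, let $p$ and $q$ be its $k$th smallest values on $X$ and on $U\setminus X$, counted with multiplicity, where $q=0$ if $m_2=0$. Since $m_1p+m_2q\le m\overline w$, we have
\begin{equation}\label{eq:pq}
 \theta p+(1-\theta)q\le\frac{m}{m-2k}\,\overline w.
\end{equation}
If $m_2>0$ or $I=[k]$, then some ordered edge of type $I$ has weight at most $\alpha(I)p+(1-\alpha(I))q$.

\begin{proof}[Proof of \textup{(i)}]
Suppose that $\overline w\le1/(\rho+\eta)$ for all $w\in\cW$. Then all members of $\cW$ are cheap. For each symmetric component $K$, choose $w_K\in\cW$ covering it, and apply Lemma~\ref{lem:pointers}.

\medskip\noindent\textbf{Case (A).}
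Associate with each vertex $u$ the point $(w_K(u),w_{K'}(u))\in[0,\infty)^2$. Discard every vertex whose point is associated with fewer than $k$ vertices. At most $k\eta^{-6}$ vertices are discarded, so both coordinates of the average of the remaining points are less than $1/\rho$. Move from this average in the direction $(-1,-1)$ to the boundary of the convex hull of the remaining points. We obtain remaining points $P$ and $Q$, possibly equal, and $\lambda\in[0,1]$ such that both coordinates of $\lambda P+(1-\lambda)Q$ are less than $1/\rho$.

Take $I$ from Proposition~\ref{prop:bins}. Choose an ordered edge $\x$ in which $x_i$ has the point $P$ for $i\in I$ and the point $Q$ for $i\notin I$. Coordinatewise,
\[
 (w_K(\x),w_{K'}(\x))=\alpha(I)P+(1-\alpha(I))Q\le\rho\,(\lambda P+(1-\lambda)Q)<(1,1).
\]
So $\Lambda(w_K)$ meets $\Lambda(w_{K'})$. This is impossible, as $\Br(K,K')$ and $\Br(K',K)$ are disjoint.

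\medskip\noindent\textbf{Case (B).}
Take $I$ from Proposition~\ref{prop:bins} with $\lambda=\theta$, and note that $I=[k]$ if $m_2=0$. By~\eqref{eq:pq}, every $w\in\cW$ gives some ordered edge of type $I$ a weight of at most $\rho m\overline w/(m-2k)<1$. Applying this to $w_K$ and $w_{K'}$ shows that $a<|I|<a'$. But then the ordered edges of type $I$ lie in one oriented component, which is covered by some $w\in\cW$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that $\overline w\le1-\eta$ for all $w\in\cW$. Choose the functions $w_K\in\cW$ as before and apply Lemma~\ref{lem:pointers}.

\medskip\noindent\textbf{Case (A).}
Let $w\in\cW$ cover both $K$ and $K'$. For $\lambda\in[0,1]$, the function $w_\lambda=(1-\lambda)w_K+\lambda w$ is cheap and covers $K$. So $\Lambda(w_\lambda)$ is non-empty and lies in one branch at $K$. An edge of $\Lambda(w_\lambda)$ also lies in $\Lambda(w_\mu)$ for all $\mu$ close to $\lambda$, so this branch does not depend on $\lambda$. Hence $\Lambda(w)\subseteq\Br(K,K')$. In the same way $\Lambda(w)\subseteq\Br(K',K)$, a contradiction.

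\medskip\noindent\textbf{Case (B).}
Choose $j\in\{0,\dots,k-1\}$ with $\alpha([j])<\theta\le\alpha([j+1])$. Then $\theta$ is a convex combination of $\alpha([j])$ and $\alpha([j+1])$, and $\theta=\alpha([k])$ if $m_2=0$. By~\eqref{eq:pq}, every $w\in\cW$ gives weight less than $1$ to some ordered edge of type $[j]$ or $[j+1]$. Applying this to $w_K$ and $w_{K'}$ shows that $a\le j<a'$. But then these two types lie in two oriented components of opposite colours, whose union is covered by some $w\in\cW$. This is a contradiction.
\end{proof}

\section{Embedding \texorpdfstring{$k$}{k}-graphs of bounded treewidth}\label{sec:embed}

In this section, $H$ is a $2$-edge-coloured complete $k$-graph on a set $V$ of $N$ vertices. We divide most ordered edges of $H$ into a bounded number of well-connected sets, and show how to embed members of $\cG(k,\Delta)$ using such sets. The tools are standard. The reservoir comes from R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and the passage to small random vertex sets is in the spirit of Lang~\cite{Lang}. For other embedding results on tight trees, see~\cite{PSS}.

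An \emph{$M$-blow-up in} a set $D\subseteq V^t$ is a sequence of tuples $A_1,\dots,A_t\in V^M$ such that all $Mt$ entries are distinct and $A_1\times\dots\times A_t\subseteq D$. The following form of a theorem of Erd\H{o}s~\cite{Erdos} is obtained by applying Jensen's inequality $t$ times and discarding the $O(N^{Mt-1})$ choices with a repeated entry.

\begin{lemma}\label{lem:supersat}
Let $1/N\ll\gamma,1/t,1/M$. If $D\subseteq V^t$ and $|D|\ge\gamma N^t$, then there are at least $\frac12\gamma^{M^t}N^{Mt}$ different $M$-blow-ups in $D$.
\end{lemma}

A set $C$ of vertices in an $n$-vertex graph $\Gamma$ is \emph{$\beta$-linked} if, for all $x,y\in C$, there is $1\le\ell\le1/\beta$ such that $\Gamma[C]$ has at least $\beta n^\ell$ walks from $x$ to $y$ with $\ell$ internal vertices.

\begin{lemma}\label{lem:linked}
Let $1/n\ll\beta\ll\eps\le1$. Every $n$-vertex graph contains at most $4/\eps$ disjoint $\beta$-linked sets such that all but at most $\eps n^2$ edges lie inside one of these sets.
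\end{lemma}
\begin{proof}
Let $\beta\ll\eps'\ll\eps$. Apply Szemer\'edi's Regularity Lemma~\cite{Sz} with parameter $\eps'$ and at least $1/\eps'$ clusters. Let $\mathcal R$ be the graph of regular pairs of density at least $\eps/4$. For each non-isolated cluster $W$, fix a neighbour $W'$ in $\mathcal R$, and discard the at most $\eps'|W|$ vertices of $W$ that have fewer than $\eps|W'|/8$ neighbours in $W'$. For each non-trivial component of $\mathcal R$, form the set of remaining vertices in its clusters. Keep those sets that have size at least $\eps n/4$. We lose at most $\eps n^2/8$ edges in sparse pairs, at most $\eps n^2/8$ edges inside omitted sets, and $O(\eps')n^2$ other edges.

Let $x\in W_1$ and $y\in W_2$ lie in the same set. Take a shortest walk of positive length from $W_1'$ to $W_2'$ in $\mathcal R$. Choose one vertex from each of its clusters in turn. Each should be a remaining neighbour of the previous vertex, starting from $x$, and should have typical degree into the next cluster. The last but one should have typical degree into the neighbourhood of $y$ in $W_2'$, and the last should lie in this neighbourhood. By regularity, at least an $\eps/20$ fraction of the cluster is available at each step.
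\end{proof}

A \emph{$b$-block} is a sequence $F=(F_1,\dots,F_k)$ of tuples $F_i\in V^b$ with all $kb$ entries distinct. Thus the $1$-blocks are the ordered edges, and a $b$-blow-up in a set $C$ of ordered edges is a $b$-block. We call it a $b$-block \emph{in $C$}. Let $\Gamma_b$ be the graph on $V^{kb}$ in which two disjoint $b$-blocks $F$ and $F'$ are adjacent if all ordered edges in $(F_1\cup F_1')\times\dots\times(F_k\cup F_k')$ have the same colour. All blocks in a linked set of $\Gamma_b$ are monochromatic and have the same colour.

\begin{lemma}\label{lem:classes}
Let $1/N\ll\beta\ll1/m\ll1/k$. There are disjoint $\beta$-linked sets $C_1,\dots,C_s$ in $\Gamma_1$, with $s\le m^{(k+3)2^{k+1}}$, that have the following property. If $m$ vertices are chosen independently and uniformly from $V$, then with probability at least $3/4$ they form an $m$-set $U$ such that every oriented component of $H[U]$ lies in some $C_j$.
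\end{lemma}
\begin{proof}
Let $\gamma=m^{-k-2}$, and apply Lemma~\ref{lem:linked} to $\Gamma_1$ with $\eps=\gamma^{2^{k+1}}/10$. Call an edge of $\Gamma_1$ \emph{bad} if it lies inside no $C_j$. There are at most $\eps N^{2k}$ bad edges.

Fix a colour. Fewer than $\gamma N^k$ ordered edges of this colour lie in no $C_j$. Otherwise there would be at least $5\eps N^{2k}$ different $2$-blow-ups in the set of such ordered edges. Each gives a bad edge, and each bad edge arises at most twice.

Next fix also $i\in[k]$. Let $D\subseteq V^{k+1}$ consist of the pairs $(\x,v)$ with distinct entries such that $\x$ and the tuple $\x'$ obtained by replacing $x_i$ with $v$ both have the given colour, but do not lie in a common set $C_j$. Write a $2$-blow-up in $D$ as a pair $(\x,v),(\y,v')$. Then $\y$ is adjacent in $\Gamma_1$ to both $\x$ and $\x'$, and one of these two edges is bad. Each bad edge arises from at most $4N^2$ blow-ups. So there are at most $4\eps N^{2k+2}$ blow-ups, and Lemma~\ref{lem:supersat} gives $|D|<\gamma N^{k+1}$.

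The expected number of tuples of either kind among the chosen vertices is at most $2\gamma m^k+2k\gamma m^{k+1}<1/5$. Since repeated vertices occur with probability at most $m^2/N$, the lemma follows.
\end{proof}

Linkedness passes from ordered edges to blocks.

\begin{lemma}\label{lem:blocks}
Let $1/N\ll\beta'\ll\beta,\gamma,1/b,1/k$, and let $C$ be $\beta$-linked in $\Gamma_1$. Then some $\beta'$-linked set in $\Gamma_b$, possibly empty, contains all but at most $\gamma N^{kb}$ of the $b$-blocks in $C$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:linked} to $\Gamma_b$, where $\beta'\ll\eps\ll\beta,\gamma,1/b,1/k$. If the conclusion fails, then at least $\gamma^2N^{2kb}$ ordered pairs $(F,F')$ of $b$-blocks in $C$ do not lie in a common linked set. Let $\x(F)\in C$ consist of the first entries of $F_1,\dots,F_k$. For $1\le\ell\le1/\beta$, let $D$ be the set of tuples $(F,\y^1,\dots,\y^\ell,F')$ for which $(F,F')$ is such a pair and $\x(F)\y^1\dots\y^\ell\x(F')$ is a walk in $\Gamma_1$. For some $\ell$, the set $D$ has density at least $\gamma^2\beta^2$ in $V^t$, where $t=2kb+k\ell$.

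Consider a $(b+1)$-blow-up in $D$. Taking the last vertex for each coordinate of $F$ and of $F'$ gives blocks $\tilde F$ and $\tilde F'$. Taking the first $b$ vertices for each coordinate of $\x(F),\y^1,\dots,\y^\ell,\x(F')$ gives blocks $Y^0,\dots,Y^{\ell+1}$. Then $\tilde FY^0\dots Y^{\ell+1}\tilde F'$ is a walk in $\Gamma_b$ whose ends do not lie in a common linked set. So one of its $\ell+3$ edges lies inside no linked set. Hence there are at most $2(\ell+3)\eps N^{(b+1)t}$ such blow-ups, contrary to Lemma~\ref{lem:supersat}.
\end{proof}

Let $V_1,\dots,V_T$ be a partition of $V$ into \emph{clusters} whose sizes differ by at most one. A \emph{cell} is a tuple $\mathbf a\in[T]^k$, which we identify with $V_{a_1}\times\dots\times V_{a_k}$. For $C\subseteq V^k$, the cell is \emph{$(C,\delta,\gamma)$-dense} if $|C\cap(W_1\times\dots\times W_k)|\ge\gamma N^k$ whenever $W_i\subseteq V_{a_i}$ and $|W_i|\ge\delta|V_{a_i}|$ for all $i$.

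The next lemma follows from the weak hypergraph regularity lemma~\cite{Chung}, whose proof applies unchanged to several sets of ordered $k$-tuples. Indeed, take at least $10k^2/\delta$ clusters and regularity parameter $\delta/10$. Then every regular cell in which $C_j$ has density at least $\delta/2$ is $(C_j,\delta,\gamma)$-dense.

\begin{lemma}\label{lem:weak}
Let $1/N\ll\gamma,1/T_0\ll\delta,1/s,1/k$, and let $C_1,\dots,C_s\subseteq V^k$. There is a partition into $T\le T_0$ clusters such that, for each $j$, at most $\delta N^k$ members of $C_j$ lie in cells that are not $(C_j,\delta,\gamma)$-dense.
\end{lemma}

Given such sets and clusters, a profile $\alpha$ and $J\subseteq[s]$, a \emph{$J$-packing} assigns a number $\varphi(j,\mathbf a)\ge0$ to each $j\in J$ and each $(C_j,\delta,\gamma)$-dense cell $\mathbf a$, in such a way that
\begin{equation}\label{eq:packing}
 \sum_{j,\mathbf a}\varphi(j,\mathbf a)\sum_{i\colon a_i=c}\alpha_i\le\frac{|V_c|}{N}\qquad\text{for all }c\in[T].
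\end{equation}
We write $\varphi_j=\sum_{\mathbf a}\varphi(j,\mathbf a)$.

\begin{lemma}\label{lem:embed}
Let $1/N\ll\beta,\gamma,\eta,1/T,1/k,1/\Delta$, and let $\delta\le\eta/4$. Let $|J|\le2$, let $C_j$ be $\beta$-linked in $\Gamma_1$ for $j\in J$, and let $\varphi$ be a $J$-packing. For $j\in J$, let $G_j\in\cG(k,\Delta)$ have at most $(1-\eta)\alpha_i\varphi_jN$ vertices in its $i$th class for each $i$. Then $H$ contains vertex-disjoint copies of the $G_j$, where the copy of $G_j$ has the colour of $C_j$.
\end{lemma}
\begin{proof}
We may assume that each $\varphi_j$ is positive. A theorem of Ding and Oporowski~\cite{DO} states that the vertices of a graph of bounded degree and bounded treewidth can be partitioned into \emph{bags} of bounded size so that contracting the bags gives a forest. We apply it to each $G_j$ and join up the trees of the forest. This gives a rooted tree of maximum degree at most $d$ whose nodes are non-empty bags of size at most $b$, where $b,d\ge2$ depend only on $k$ and $\Delta$. Every edge of $G_j$ lies in one bag or in two adjacent bags. Give each vertex of the $i$th class a \emph{slot} $(i,l)$ with $l\in[b]$, so that vertices in the same bag have different slots. The slots index the entries of a $b$-block. Choose constants with
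\[
 1/N\ll1/M\ll\sigma\ll\beta'\ll\beta,\gamma,\eta,1/T,1/k,1/\Delta.
\]

\medskip\noindent\textbf{Preparing the $G_j$.}
Cut each tree of bags into subtrees, called \emph{pieces}, that have at most $dM$ bags each and of which all but one have at least $M$ bags. This is done by repeatedly removing a lowest bag with at least $M$ descendants, itself included, together with these descendants. Assign each piece of $G_j$ independently to the cell $\mathbf a$ with probability $\varphi(j,\mathbf a)/\varphi_j$, and assign its vertices of the $i$th class to $V_{a_i}$. By~\eqref{eq:packing}, the expected number of vertices assigned to $V_c$ is at most $(1-\eta)|V_c|$. By Hoeffding's inequality, we can fix an assignment in which this number is at most $(1-\eta/2)|V_c|$ for every $c$.

\medskip\noindent\textbf{Preparing $H$.}
By Lemma~\ref{lem:blocks}, there is a $\beta'$-linked set $\cB_j$ in $\Gamma_b$ that contains all but at most $\frac14\gamma^{b^k}N^{kb}$ of the $b$-blocks in $C_j$. By Lemma~\ref{lem:supersat},
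\begin{equation}\label{eq:target}
 \text{every }D\subseteq C_j\text{ with }|D|\ge\gamma N^k\text{ has at least }\tfrac14\gamma^{b^k}N^{kb}\text{ of its $b$-blocks in }\cB_j.
\end{equation}
In particular, $\cB_j$ is non-empty and has the colour of $C_j$.

Form a reservoir $Z\subseteq V$ by including each vertex independently with probability $\eta/10$. Let $F,F^*\in\cB_j$, and let $\ell\le1/\beta'$ be given by linkedness. Count the walks from $F$ to $F^*$ in $\Gamma_b[\cB_j]$ with $\ell$ internal blocks, all contained in $Z$. This count has expectation at least $(\eta/10)^{kb\ell}\beta'N^{kb\ell}$, and each vertex affects it by at most $kb\ell N^{kb\ell-1}$. By McDiarmid's inequality~\cite{McD} and a union bound, we can fix $Z$ so that all these counts are at least $2\sigma N^{kb\ell}$, and $|Z\cap V_c|\le\eta|V_c|/5$ for all $c$.

\medskip\noindent\textbf{The embedding.}
We embed the pieces one at a time, working away from the roots. Each embedded bag of $G_j$ will have an associated block in $\cB_j$, whose entries in the slots of the bag are the images of its vertices. The other entries of the block are not regarded as used. Each piece will use at most $bd^{1/\beta'}$ vertices of $Z$, and all its other vertices will go to their assigned clusters. There are at most $2(N/M+1)$ pieces, so at most $\sigma^2N$ vertices of $Z$ are ever used.

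Consider a piece of $G_j$ that is assigned to $\mathbf a$. Let $F\in\cB_j$ be the block associated with the parent of its top bag. If there is no parent, let $F\in\cB_j$ be arbitrary. Let $W_i$ be the set of unused vertices of $V_{a_i}\setminus Z$. Then $|W_i|\ge(\eta/2-\eta/5)|V_{a_i}|\ge\delta|V_{a_i}|$. As $\mathbf a$ is dense, \eqref{eq:target} gives at least $\frac14\gamma^{b^k}N^{kb}$ blocks $F^*\in\cB_j$ with $F^*_i\subseteq W_i$ for all $i$. For each of them there is $\ell\le1/\beta'$ such that at least $\sigma N^{kb\ell}$ walks $FF^1\dots F^\ell F^*$ in $\Gamma_b[\cB_j]$ have all internal blocks in the unused part of $Z$. So for some $\ell$, the set $D$ of the resulting tuples $(F^1,\dots,F^\ell,F^*)$ has density at least $\frac14\gamma^{b^k}\sigma\beta'$ in $V^{kb(\ell+1)}$.

By Lemma~\ref{lem:supersat}, there is a $bdM$-blow-up in $D$. It has one part for each slot of each of $F^1,\dots,F^\ell,F^{\ell+1}$, where $F^{\ell+1}=F^*$. Give the top bag of the piece depth $1$. Map the vertices of the piece injectively, sending a vertex at depth $h$ into the part for its slot in $F^{\min\{h,\ell+1\}}$. Any choice of vertices from distinct parts extends to a member of $D$. This has two consequences. First, the image of each bag extends to a block of $\cB_j$, which we associate with that bag. Second, each edge of $G_j$ within the piece, or between the piece and its parent bag, is mapped to a $k$-set with one vertex from each class of two consecutive blocks on a walk in $\Gamma_b[\cB_j]$. It therefore has the colour of $C_j$. Only bags of depth at most $\ell$ use $Z$, and they contain at most $bd^{\ell}$ vertices. So the process continues until all pieces are embedded.
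\end{proof}

\section{Proofs of Theorems~\ref{thm:ramsey} and~\ref{thm:lehel}}\label{sec:end}

Both theorems come from the following statement.

\begin{lemma}\label{lem:final}
Let $1/N\ll\eta\ll1/k,1/\Delta\le1/2$, and let $\alpha$ be a profile with $\alpha_k\ge\eta$. Let $H$ be a $2$-edge-coloured $K_N^{(k)}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ contains a monochromatic copy of every $G\in\cG(k,\Delta)$ whose $i$th class has at most $(1/\rho(\alpha)-4\eta)\alpha_iN$ vertices for each $i$.
\item The conclusion of Theorem~\ref{thm:lehel} holds for $H$ with $\eps=4\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1/N\ll\gamma,1/T_0\ll\delta\ll\beta\ll1/m\ll\eta$. Take $C_1,\dots,C_s$ from Lemma~\ref{lem:classes}, and then take clusters from Lemma~\ref{lem:weak}. Call $J\subseteq[s]$ \emph{admissible} if it is a singleton or indexes one red and one blue set. For such $J$, let $\nu(J)$ be the maximum of $\sum_{j\in J}\varphi_j$ over all $J$-packings $\varphi$.

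By linear programming duality, there is a function $w_J\colon V\to[0,\infty)$, constant on clusters and with mean $\nu(J)$, that covers all ordered edges in $(C_j,\delta,\gamma)$-dense cells for $j\in J$. Truncate $w_J$ at $1/\eta$ and round it up to a multiple of $\eta$. As $\alpha_k\ge\eta$, it still covers these ordered edges. It now takes at most $\eta^{-3}$ values, and its mean is at most $\nu(J)+\eta$.

Choose $m$ vertices independently and uniformly from $V$. We claim that, with positive probability, they form an $m$-set $U$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every oriented component of $H[U]$ lies in some $C_j$.
\item For every $j$, each member of $C_j\cap U^k$ lies in a $(C_j,\delta,\gamma)$-dense cell.
\item For every admissible $J$, the mean of $w_J$ on $U$ is at most $\nu(J)+2\eta$.
\end{enumerate}
By Lemma~\ref{lem:classes}, with probability at least $3/4$ the vertices are distinct and (a) holds. Property (b) fails with probability at most $s\delta m^k$. By Hoeffding's inequality, (c) fails with probability at most $s^2\exp(-\eta^4m/2)$. Both bounds are less than $1/4$, since $\delta\ll1/m$ and $s$ is at most polynomial in $m$. This proves the claim.

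By (a) and (b), the restrictions to $U$ of the functions $w_{\{j\}}$ satisfy the hypothesis of Lemma~\ref{lem:main}(i) for $H[U]$. The restrictions of all the $w_J$ satisfy that of Lemma~\ref{lem:main}(ii). Together with (c), this gives $j\in[s]$ and an admissible $J$ with
\[
 \nu(\{j\})>\frac1{\rho(\alpha)+\eta}-2\eta\ge\frac1{\rho(\alpha)}-3\eta
 \qquad\text{and}\qquad\nu(J)>1-3\eta.
\]
Lemma~\ref{lem:embed} applied to an optimal $\{j\}$-packing gives (i). Applied to an optimal $J$-packing $\varphi$, it gives (ii), where $n_1$ and $n_2$ are the numbers $(1-\eta)\varphi_jN$ for the red and the blue index in $J$, and a missing colour contributes $0$.
\end{proof}

Theorem~\ref{thm:lehel} is Lemma~\ref{lem:final}(ii) with $\eta\ll\eps,\alpha_k,1/k,1/\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $n=|V(G)|$ and $\rho=\rho(t_1,\dots,t_k)$, so that $\rho\ge n$. Let $1/n_0\ll\eta\ll\eps,1/k,1/\Delta$. Put $n'=(1+2k\eta)n$ and $\alpha_i=(t_i+2\eta n)/n'$. Then $\alpha$ is a profile with $\alpha_k\ge\eta$, and $\rho(\alpha)n'\le\rho+2(k+1)\eta n$. For $N=\lfloor(1+\eps)\rho\rfloor$, using $\rho(\alpha)\le2$, we have
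\[
 \Bigl(\frac1{\rho(\alpha)}-4\eta\Bigr)N\ge\frac{(1-8\eta)N}{\rho(\alpha)}\ge n'.
\]
Since $t_i\le\alpha_in'$ for each $i$, Lemma~\ref{lem:final}(i) gives $r(G)\le N$.

For the lower bound we use the parity colouring of Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan (see~\cite{Pf}), with different part sizes. Let $i$ attain the maximum in the definition of $\rho$. Take disjoint sets $X$ and $Y$ with $|X|=t_i-1$ and $|Y|=t_1+\dots+t_i-1$. Colour a $k$-subset $e$ of $X\cup Y$ red if $|e\cap X|$ is even, and blue otherwise.

Suppose that this colouring contains a monochromatic copy of $G$. If two edges of the copy share $k-1$ vertices, then their other two vertices belong to the same class of $G$. By parity, they are both in $X$ or both in $Y$. As $G$ is tightly connected and has no isolated vertices, each class lies entirely in $X$ or entirely in $Y$. None of the first $i$ classes fits into $X$, and together they do not fit into $Y$. This contradiction shows that $r(G)>|X|+|Y|=\rho-2$.
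\end{proof}

We remark that the bounds on degree and treewidth are used only in Lemma~\ref{lem:embed}. We expect Theorem~\ref{thm:ramsey} to hold for all $k$-partite $k$-graphs of bounded degree with separators of sublinear size, but this would need a stronger embedding lemma. Our method also does not decide when the lower bound $\rho(t_1,\dots,t_k)-1$ is exact.

\begin{thebibliography}{99}\small
\bibitem{BT} S.~Bessy and S.~Thomass\'e. Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture. \emph{J. Combin. Theory Ser. B} 100, 2010.
\bibitem{Burr} S.~A.~Burr. Generalized Ramsey theory for graphs---a survey. In \emph{Graphs and Combinatorics}, Lecture Notes in Math. 406, Springer, 1974.
\bibitem{BHS} S.~Bustamante, H.~H\`an and M.~Stein. Almost partitioning 2-coloured complete 3-uniform hypergraphs into two monochromatic tight or loose cycles. \emph{J. Graph Theory} 91, 2019.
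\bibitem{Chung} F.~R.~K.~Chung. Regularity lemmas for hypergraphs and quasi-randomness. \emph{Random Structures Algorithms} 2, 1991.
\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20, 1995.
\bibitem{Erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2, 1964.
\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as. On Ramsey-type problems. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10, 1967.
\bibitem{GSS} A.~Gy\'arf\'as, G.~N.~S\'ark\"ozy and E.~Szemer\'edi. The Ramsey number of diamond-matchings and loose cycles in hypergraphs. \emph{Electron. J. Combin.} 15, 2008.
\bibitem{HLPRRS} P.~E.~Haxell, T.~{\L}uczak, Y.~Peng, V.~R\"odl, A.~Ruci\'nski and J.~Skokan. The Ramsey number for 3-uniform tight hypergraph cycles. \emph{Combin. Probab. Comput.} 18, 2009.
\bibitem{HLT} P.~E.~Haxell, T.~{\L}uczak and P.~W.~Tingley. Ramsey numbers for trees of small maximum degree. \emph{Combinatorica} 22, 2002.
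\bibitem{Joswig} M.~Joswig. Projectivities in simplicial complexes and colorings of simple polytopes. \emph{Math. Z.} 240, 2002.
\bibitem{Lang} R.~Lang. Tiling dense hypergraphs. arXiv:2308.12281.
\bibitem{LP} A.~Lo and V.~Pfenninger. Almost partitioning every 2-edge-coloured complete $k$-graph into $k$ monochromatic tight cycles. arXiv:2309.04218.
\bibitem{LP4} A.~Lo and V.~Pfenninger. The Ramsey number for 4-uniform tight cycles. arXiv:2111.05276.
\bibitem{LPL} A.~Lo and V.~Pfenninger. Towards Lehel's conjecture for 4-uniform tight cycles. \emph{Electron. J. Combin.} 30, 2023.
\bibitem{Luczak} T.~{\L}uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \emph{J. Combin. Theory Ser. B} 75, 1999.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989.
\bibitem{MPY} R.~Montgomery, M.~Pavez-Sign\'e and J.~Yan. Ramsey numbers of trees. Preprint, 2025.
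\bibitem{MSST} G.~O.~Mota, G.~N.~S\'ark\"ozy, M.~Schacht and A.~Taraz. Ramsey numbers for bipartite graphs with small bandwidth. \emph{European J. Combin.} 48, 2015.
\bibitem{NSZ} S.~Norin, Y.~R.~Sun and Y.~Zhao. Asymptotics of Ramsey numbers of double stars. arXiv:1605.03612.
\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein. Dirac-type conditions for spanning bounded-degree hypertrees. \emph{J. Combin. Theory Ser. B} 165, 2024.
\bibitem{Pf} V.~Pfenninger. On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture. arXiv:2406.14468.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. An approximate Dirac-type theorem for $k$-uniform hypergraphs. \emph{Combinatorica} 28, 2008.
\bibitem{Sz} E.~Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\end{thebibliography}

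\end{document}
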